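\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle#1\rangle}
\newcommand{\Es}{\mathsf E}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Part}{\mathcal P}

\begin{document}

\title[$\gsl_{N+1}$ basic hypergeometric series]
{Weight functions, nonsymmetric Macdonald polynomials and
$\gsl_{N+1}$ basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warnaar's $\gsl_3$ $q$-binomial theorem couples two Macdonald polynomials
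through a bisymmetric function. We extend it simultaneously to nonsymmetric
Macdonald polynomials, to every rank, and to every value of the parameter in
the bisymmetric function. The main tool is a family of weight functions
interpolating between the bisymmetric function and a single product.
A second $q$-binomial theorem has free parameters in place of the ordered
cardinalities of the alphabets, and arbitrary alphabets at both ends of the
Dynkin diagram. It has an analogue for the affine diagram. We also show that
the principal specialization in the original theorem is forced.
\end{abstract}

\maketitle

\section{Introduction}

With $(a)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, the classical $q$-binomial
theorem reads
\[
\sum_{k\geq 0}\frac{(a)_k}{(q)_k}\,z^k=\frac{(az)_\infty}{(z)_\infty}.
\]
Kaneko \cite{Kaneko} and Macdonald \cite{MacII} lifted it to several variables:
\begin{equation}\label{KM}
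\sum_{\la}(a)_\la\,\Ps_\la(x)=\prod_i\frac{(ax_i)_\infty}{(x_i)_\infty}.
\end{equation}
Here $\la$ runs over partitions and $\Ps_\la$ is a suitably normalized
Macdonald polynomial. (Notation is collected in Section~\ref{secE}.)

Warnaar \cite[Theorem 5.1]{W08} found an $\gsl_3$ analogue of \eqref{KM}, with
one Macdonald polynomial for each vertex of the Dynkin diagram. Put
$\rho_n=(1,t,\dots,t^{n-1})$. For $x=(x_1,\dots,x_m)$ and $m\leq n$ his theorem is
\begin{equation}\label{W}
\sum_{\la,\mu}(a)_\mu\,\Ps_\la(x)\Ps_\mu(z\rho_n)\,\Omega_{\la\mu}
=\prod_{i=1}^m\frac{(t^{m-n-1}x_i)_\infty(azt^{m-1}x_i)_\infty}
{(x_i)_\infty(zt^{m-1}x_i)_\infty}
\prod_{i=m}^{n-1}\frac{(azt^i)_\infty}{(zt^i)_\infty}.
\end{equation}
The coefficient $\Omega_{\la\mu}$ contains a bisymmetric function $F(u;x,y)$,
which is a sum of $2^m$ terms, at $u=1$. A companion identity has $u=t^{n-m+1}$.

Later work concerns $u=0$, where $F=1$. In that case Warnaar obtained a
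$q$-binomial theorem in every rank \cite{W09}, and an $\gsl_3$ Cauchy-type
identity with two arbitrary alphabets \cite{W10}. Albion, Rains and Warnaar
\cite{ARW} proved Cauchy-type identities in every rank. The coefficients in all
these sums are matrix elements of the vertex operator of Carlsson, Nekrasov and
Okounkov \cite{CNO}. All of this is for symmetric Macdonald polynomials.
On the other hand, $\Ps_\la$ is a sum of nonsymmetric Macdonald polynomials
$\Es_\eta$, and for these there are $q$-binomial and Cauchy identities attached
to a single vertex \cite{LRW,Marshall,MN}.

In this paper we prove nonsymmetric identities for any number of vertices and
any $u$. We introduce coefficients $\Omega^r_{\la\mu}(u)$, indexed by two
compositions and an integer $r\geq 0$. For $r=0$ they are the coefficients
above. For $r\geq m$ they are single products, and the same holds for every $r$
when $u=0$. Put
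\begin{equation}\label{G}
G_r(b,u;x)=\prod_{i\leq r}\frac{(bx_i/t)_\infty}{(x_i)_\infty}
\prod_{i>r}(1-ubx_i/t)\frac{(qbx_i/t)_\infty}{(x_i)_\infty}.
\end{equation}
Our first main result, Theorem~\ref{first}, is that for
$0\leq k_1\leq\dots\leq k_N$ and $r_1\geq\dots\geq r_{N-1}\geq0$,
\begin{multline}\label{main}
\sum_{\la^{(1)}\in\N^{k_1},\dots,\la^{(N)}\in\N^{k_N}}
(a)_{\la^{(N)}}\,\Es_{\la^{(1)}}(x)
\prod_{s=2}^N\Es_{\la^{(s)}}(z_s\rho_{k_s})
\prod_{s=1}^{N-1}\Omega^{r_s}_{\la^{(s)}\la^{(s+1)}}(u_s)\\
=\prod_{i=1}^{k_N}\frac{(aX^{(N)}_i)_\infty}{(X^{(N)}_i)_\infty}
\prod_{s=1}^{N-1}G_{r_s}\bigl(t^{k_s-k_{s+1}},u_s;X^{(s)}\bigr),
\end{multline}
where
\begin{equation}\label{X}
X^{(1)}=x=(x_1,\dots,x_{k_1}),\qquad
X^{(s+1)}=z_{s+1}\bigl(t^{k_s-1}X^{(s)},t^{k_s},t^{k_s+1},\dots,t^{k_{s+1}-1}\bigr).
\end{equation}
Identity \eqref{W} is the case $N=2$, $r_1=0$, $u_1=1$. The $q$-binomial theorem
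of \cite{W09} is the case in which all $r_s$ and $u_s$ are zero.

One would also like to remove the two hypotheses of \eqref{W}: the inequality
$m\leq n$ and the specialization of the second alphabet. For $m\geq2$ and
indeterminate $a$, we show that no other choice of the second alphabet in
\eqref{W} gives a product (Proposition~\ref{converse}). Both hypotheses do
disappear if the free parameter is moved from the vertex to the edge. For all
$m,n\geq r$ and arbitrary $x$ and $y$ we prove
\begin{multline}\label{free}
\sum_{\la\in\N^m}\sum_{\mu\in\N^n}Z_{\la\mu}(b,u)\,\Es_\la(x)\tilde\Es_\mu(y)
=G_r(b,u;x)\prod_{j=1}^n\frac{(qy_j/b)_\infty}{(qy_j)_\infty}\\
\times\prod_{i=1}^m\prod_{j=1}^n\frac{(qx_iy_j)_\infty}{(qx_iy_j/t)_\infty}
\prod_{i=1}^r\biggl(\frac1{1-x_iy_i/t}\prod_{j=i+1}^n\frac{1-x_iy_j}{1-x_iy_j/t}\biggr).
\end{multline}
Here $Z_{\la\mu}(b,u)$ is an explicit continuation of $\Omega^r_{\la\mu}(u)$ in
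$b=t^{m-n}$. Identity \eqref{free} is the rank two case of our second main
result, Theorem~\ref{second}, which has two free parameters on every edge.
Theorem~\ref{affine} is the corresponding sum for the cyclic diagram.
We do not take the limit $q\to1$ to Selberg integrals here.

\subsection{Outline}
Section~\ref{secE} lists the facts about nonsymmetric Macdonald polynomials that
we use. Section~\ref{secW} introduces the weight functions and proves two lemmas
about them. Section~\ref{secX} contains the expansion formula on which all our
sums rest, and its continuation in $b$. The summation theorems are proved in
Section~\ref{secS}.

\section{Macdonald polynomials}\label{secE}

\subsection{Preliminaries}
Let $\N=\{0,1,2,\dots\}$. All identities are between formal power series over
$\F=\mathbb Q(q,t)$, with further parameters adjoined as needed. Accordingly
\[
(z)_\infty=(z;q)_\infty=\exp\Bigl(-\sum_{k\geq1}\frac{z^k}{k(1-q^k)}\Bigr),\qquad
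(z;q,t)_\infty=\exp\Bigl(-\sum_{k\geq1}\frac{z^k}{k(1-q^k)(1-t^k)}\Bigr),
\]
and $(z)_k=(z)_\infty/(zq^k)_\infty$ for $k\in\Z$.

For $\la\in\Z^n$ let $\abs\la$ be the sum of its entries and $\la^+$ its weakly
decreasing rearrangement. Put
\[
(a)_\la=\prod_{i=1}^n(at^{1-i})_{\la_i^+},\qquad
n(\la)=\sum_{i=1}^n(i-1)\la_i^+,
\]
and define the spectral vectors $\bar\la$ and $\spec\la$ by
\[
\bar\la_i=q^{\la_i}\,t^{-\#\{k:\,\la_k>\la_i\}-\#\{k<i:\,\la_k=\la_i\}},
\qquad \spec\la=t^{n-1}\bar\la .
\]
Thus $\spec\la$ is a rearrangement of $(q^{\la_i^+}t^{n-i})_{1\leq i\leq n}$,
and $\spec0^{-1}=t^{1-n}\rho_n$. Inverses of vectors are taken entrywise.

Write $\la\sim_r\mu$ if $\la^+=\mu^+$ and $\la_i=\mu_i$ for $i\leq r$. In that
case $\spec\la$ and $\spec\mu$ differ by a permutation of the entries beyond the
$r$th. A function of $x$ is \emph{$r$-symmetric} if it is symmetric in
$x_{>r}=(x_{r+1},x_{r+2},\dots)$.

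For $\la\in\N^n$ and a square $s=(i,j)$ with $1\leq j\leq\la_i$, let
$a(s)=\la_i-j$ and
\[
l(s)=\#\{k>i:j\leq\la_k\leq\la_i\}+\#\{k<i:j\leq\la_k+1\leq\la_i\}.
\]
Set $d_\la=\prod_s(1-q^{a(s)+1}t^{l(s)+1})$ and
$d'_\la=\prod_s(1-q^{a(s)+1}t^{l(s)})$.

\subsection{Nonsymmetric Macdonald polynomials}
Unless another source is given, the facts in this subsection are taken from
\cite[Sections 2--4]{Marshall}. Our $Y_i$ is $t^{n-1}$ times the operator used there.

Let $s_i$ interchange $x_i$ and $x_{i+1}$, let
$(\pi f)(x)=f(qx_n,x_1,\dots,x_{n-1})$, and put
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
Y_i=t^{i-1}T_i\cdots T_{n-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}.
\]
For $\la\in\Z^n$, $E_\la(x)$ is the Laurent polynomial in which $x^\la$ has
coefficient $1$ and which satisfies $Y_iE_\la=\spec\la_iE_\la$ for all $i$.
It is homogeneous of degree $\abs\la$. The $E_\la$ form a basis of the Laurent
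polynomials, and those with $\la\in\N^n$ form a basis of the polynomials. Moreover
\begin{equation}\label{TE}
T_iE_\la\in\F E_\la+\F E_{s_i\la},
\end{equation}
and for $\la\in\N^n$,
\begin{equation}\label{stab}
E_\la(x_1,\dots,x_{n-1},0)=\delta_{\la_n,0}\,
E_{(\la_1,\dots,\la_{n-1})}(x_1,\dots,x_{n-1}).
\end{equation}

A star denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$ in coefficients.
For $\la\in\N^n$ put
\[
\Es_\la=\frac{t^{n(\la)}}{d'_\la}E_\la,\qquad
\tilde\Es_\la=(-1)^{\abs\la}q^{-\sum_i\binom{\la_i}2}t^{n(\la)}\,\Es_\la^*.
\]
For a partition $\la$, the symmetric Macdonald polynomial $P_\la=P_\la^*$ satisfies
\begin{equation}\label{PE}
\Ps_\la:=\frac{t^{n(\la)}}{d'_\la}P_\la=\sum_{\eta^+=\la}\Es_\eta .
\end{equation}
Hence \eqref{KM} and its starred version may be written as
\begin{equation}\label{qbin}
\sum_{\la\in\N^n}(a)_\la\Es_\la(x)=\prod_{i=1}^n\frac{(ax_i)_\infty}{(x_i)_\infty},\qquad
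\sum_{\la\in\N^n}(a)_\la\tilde\Es_\la(x)=\prod_{i=1}^n\frac{(aqx_i)_\infty}{(qx_i)_\infty}.
\end{equation}
With $\Pi(x,y)=\prod_{i,j}(tx_iy_j)_\infty/(x_iy_j)_\infty$, the Cauchy identity
of Mimachi and Noumi \cite[Theorem A]{MN} is
\begin{equation}\label{MN}
\sum_{\la\in\N^n}\frac{d_\la}{d'_\la}E^*_\la(x)E_\la(y)
=\Pi(x,y)\prod_{i=1}^n\biggl(\frac1{1-tx_iy_i}
\prod_{j=i+1}^n\frac{1-x_iy_j}{1-tx_iy_j}\biggr).
\end{equation}

The values $E_\la(\spec0^{-1})$ are nonzero, so for $\la\in\Z^n$ we may define
\[
\hat E_\la(x)=\frac{E_\la(x)}{E_\la(\spec0^{-1})},\qquad
\check E_\la(x)=\hat E^*_\la(x^{-1}).
\]
Cherednik's evaluation symmetry \cite{Cherednik}, \cite[\S5.2]{Mac03} and its
starred version are
\begin{equation}\label{dual}
\hat E_\la(\spec\mu^{-1})=\hat E_\mu(\spec\la^{-1}),\qquad
\hat E^*_\la(\spec\mu)=\check E_\mu(\spec\la^{-1}).
\end{equation}

Let $I(f)$ be the coefficient of $E_0=1$ in the expansion of $f$ in the $E_\la$.
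This is the normalized constant term against Cherednik's weight. It depends only
on the part of $f$ of degree zero. For $\la\in\N^n$ and $\nu\in\Z^n$, the norm
and evaluation formulae are
\[
I\bigl(E_\la(x)E^*_\nu(x^{-1})\bigr)
=\delta_{\la\nu}\frac{d'_\la\,(qt^n)_\la}{d_\la\,(qt^{n-1})_\la},\qquad
E^*_\la(\spec0)=t^{n(\la)}\frac{(qt^n)_\la}{d_\la}.
\]
Therefore $I(\Es_\la\check E_\nu)=\delta_{\la\nu}/(qt^{n-1})_\la$, and every
power series $f$ satisfies
\begin{equation}\label{coef}
f=\sum_{\la\in\N^n}(qt^{n-1})_\la\,I(f\check E_\la)\,\Es_\la,\qquad
I(f\check E_\nu)=0\quad\text{for }\nu\notin\N^n .
\end{equation}

\subsection{Partial symmetrization}
For $0\leq r\leq n$ let $S_r$ be the multiple of $\sum_wT_w$, summed over the
permutations of $\{r+1,\dots,n\}$, that fixes $1$. It projects onto the
$r$-symmetric functions, and by \cite[\S5.5]{Mac03}
\begin{equation}\label{S}
S_rf=\mathrm{const}\cdot\sum_w w\Bigl(f\prod_{r<i<j\leq n}\frac{x_i-tx_j}{x_i-x_j}\Bigr).
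\end{equation}
We have $(T_if)(x)=tf(x)$ when $x_{i+1}=tx_i$. Consequently
\begin{equation}\label{geom}
(S_rf)(x)=f(x)\quad\text{if $x_{i+1}=tx_i$ for all $i>r$.}
\end{equation}
For $\la\in\N^n$ put
\[
\Ps^r_\la=\sum_{\eta\sim_r\la}\Es_\eta,\qquad
\tilde\Ps^r_\la=\sum_{\eta\sim_r\la}\tilde\Es_\eta .
\]
Up to normalization, the $\Ps^r_\la$ are the partially symmetric Macdonald
polynomials of \cite{CL,Goodberry,Lapointe}. The following lemma is known, and
we include the short proof.

\begin{lemma}\label{basis}
The $\Ps^r_\mu$, one for each class of $\sim_r$, form a basis of the
$r$-symmetric polynomials. Moreover $\Ps^r_\mu(\rho_n)\neq0$ and
$S_rE_\mu/E_\mu(\rho_n)=\Ps^r_\mu/\Ps^r_\mu(\rho_n)$.
\end{lemma}

\begin{proof}
By \eqref{TE}, the span of the $E_\eta$ in one class is stable under the $T_i$
with $i>r$. Since $T_i$ acts as $t$ on \eqref{PE}, it acts as $t$ on each
component $\Ps^r_\mu$, which is therefore $r$-symmetric. These components are
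linearly independent, and in each degree they are as numerous as the monomial
basis. So they form a basis, and $S_rE_\mu$ is a multiple of $\Ps^r_\mu$.
By \eqref{geom}, its value at $\rho_n$ is $E_\mu(\rho_n)\neq0$.
\end{proof}

By \eqref{stab} we may pass to infinitely many variables. Let $\Part_r$ be the
set of finitely supported sequences of nonnegative integers with
$\la_{r+1}\geq\la_{r+2}\geq\cdots$. The $\Ps^r_\la$ with $\la\in\Part_r$ form a
basis of
\[
\Lambda^r=\F[x_1,\dots,x_r,p_1,p_2,\dots],\qquad p_k=\sum_{i>r}x_i^k,
\]
and so do the $\tilde\Ps^r_\la$.

\section{The weight functions $W_r$}\label{secW}

In this section $0\leq r\leq m\leq n$, $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$.

\subsection{Definitions and results}\label{secDR}
The bisymmetric function is
\begin{equation}\label{F}
F(u;x,y)=\sum_{J\subseteq\{1,\dots,m\}}(-u)^{\abs J}t^{\binom{\abs J}2}
\prod_{j\in J}\biggl(\,\prod_{i\notin J}\frac{tx_j-x_i}{x_j-x_i}
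\prod_{k=1}^n\frac{1-x_jy_k}{1-tx_jy_k}\biggr).
\end{equation}
We need two known facts about it. The first is due to Kirillov and Noumi
\cite{KN}: if $\Pi(x,y)=\sum_\la b_\la P_\la(x)P_\la(y)$ is Macdonald's Cauchy
identity, then
\begin{equation}\label{KN}
F(u;x,y)\Pi(x,y)=\sum_\la b_\la P_\la(x)P_\la(y)\prod_{i=1}^m(1-uq^{\la_i}t^{m-i}).
\end{equation}
The second follows from \cite[Corollary 3.2]{W08} and the formulae displayed
directly after it: for $m=n$,
\begin{equation}\label{IK}
F(t;x,y)=(1-t)^n\sum_{w}w\biggl(\,\prod_{i=1}^n\frac1{1-tx_iy_i}
\prod_{i<j}\frac{1-x_iy_j}{1-tx_iy_j}\cdot\frac{y_i-ty_j}{y_i-y_j}\biggr),
\end{equation}
where $w$ runs over the permutations of $y$.

Now define
\begin{equation}\label{Wr}
W_r(u;x,y)=F\bigl(u;x_{>r}^{-1},y_{>r}\bigr)
\prod_{j=1}^r\biggl(\frac{1-t^{j-n-1}}{1-x_j/ty_j}
\prod_{i=j+1}^m\frac{1-x_i/y_j}{1-x_i/ty_j}\biggr).
\end{equation}
This function is $r$-symmetric in $x$ and in $y$. At one extreme, $W_0$ is the
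bisymmetric function. At the other, $W_m$ is a product and does not depend on
$u$. Up to a constant and the reversal of both alphabets, $W_m$ is the factor
coupling $x$ and $y$ in the summand of \cite[Proposition 3.2]{W08}. That sum
over permutations is a trigonometric form of the weight function of Tarasov and
Varchenko \cite{TV}.

\begin{lemma}\label{kernel}
There are $c_{\eta\zeta}\in\F[u]$ such that
\begin{equation}\label{K}
W_r(u;x,y^{-1})\prod_{i=1}^m\prod_{j=1}^n\frac{(qx_iy_j)_\infty}{(qx_iy_j/t)_\infty}
=\sum_{\eta\in\N^m}\ \sum_{\zeta\sim_r(\eta,0^{n-m})}
c_{\eta\zeta}\,\hat E^*_\eta(x)\hat E_\zeta(y).
\end{equation}
\end{lemma}

For $\la\in\Z^m$ and $\mu\in\N^n$, define a rational function of $z$ by
\begin{equation}\label{omega}
\omega_{\la\mu}(z)=W_r\bigl(u;z\spec\la,\spec\mu\bigr)
\prod_{i=1}^m\prod_{j=1}^n
\frac{(zqt^{j-i+m-n-1})_{\la_i^+-\mu_j^+}}{(zqt^{j-i+m-n})_{\la_i^+-\mu_j^+}}.
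\end{equation}
It depends only on the classes of $\la$ and $\mu$ under $\sim_r$.

\begin{lemma}\label{base}
For all $\nu\in\Z^m$ the function $\omega_{\nu0}(z)$ is regular at $z=1$, and
\[
\omega_{\nu0}(1)=I\bigl(G_r(t^{m-n},u;x)\,\check E_\nu(x)\bigr).
\]
\end{lemma}

\subsection{Proofs of the lemmas of Section~\ref{secDR}}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Consider the power series
\[
K_v(x,y)=\Pi(x,y)\,F(v;x_{>r},y_{>r})
\prod_{i=1}^r\biggl(\frac1{1-tx_iy_i}\prod_{j>i}\frac{1-x_iy_j}{1-tx_iy_j}\biggr).
\]
Take \eqref{MN} with $M\geq n$ variables in each alphabet, and apply $S_r$ to
$y$. On the right, $\Pi$ and the factors with $i\leq r$ are $r$-symmetric in
$y$. By \eqref{S} and \eqref{IK}, the result is a nonzero multiple of $K_t$ in
$M+M$ variables. By \eqref{TE}, the left side contains $E^*_\eta(x)E_\zeta(y)$
only for $\zeta\sim_r\eta$.

Now put $x_i=0$ for $i>m$ and $y_j=0$ for $j>n$. By \eqref{KN}, this turns
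$F(t;x_{>r},y_{>r})$ into
\[
(1-t)\cdots(1-t^{M-m})\,F(t^{M-m+1};x_{>r},y_{>r}).
\]
By \eqref{stab}, $K_v$ therefore has an expansion of the form \eqref{K} when
$v=t^{M-m+1}$. Its coefficients are polynomials in $v$, and $M\geq n$ is
arbitrary. So it has such an expansion for all $v$.

Finally let $\theta_{ij}=(1-x_iy_j)/(1-x_iy_j/t)$. Replacing $J$ by its
complement in \eqref{F} gives
\[
F(v;x_{>r}/t,y_{>r})\prod_{i,j>r}\theta_{ij}
=(-v)^{m-r}t^{\binom{m-r}2}F\bigl(t^{n-m+1}/v;x_{>r}^{-1},y_{>r}^{-1}\bigr).
\]
Also $\Pi(x/t,y)=\prod_{i,j}\theta_{ij}\,(qx_iy_j)_\infty/(qx_iy_j/t)_\infty$.
Hence, for $v=t^{n-m+1}/u$, the series $K_v(x/t,y)$ is a nonzero multiple of the
left side of \eqref{K}. Homogeneity of the $E^*_\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{base}]
Put $p=m-r$, $\alpha=t^{m-n-1}$, $c=t^{r-n}=\alpha t^{1-p}$ and
$G=G_r(t^{m-n},u;x)$. Let
\[
R(\xi_1,\dots,\xi_p)=\sum_{J\subseteq\{1,\dots,p\}}(-uc)^{\abs J}t^{\binom{\abs J}2}
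\prod_{\substack{j\in J\\ i\notin J}}\frac{t\xi_i-\xi_j}{\xi_i-\xi_j}
\prod_{j\in J}(1-\xi_j)\prod_{i\notin J}(1-c\xi_i).
\]
This is symmetric, and its denominator divides the Vandermonde product. It is
therefore a polynomial. Letting $\xi_i\to\infty$ shows that it has degree at
most one in each variable.

When $\mu=0$, the products over the entries of $\spec\mu$ in \eqref{omega}
telescope. With $\xi=\spec\nu$ we find
\begin{equation}\label{om0}
\omega_{\nu0}(z)=\frac{(q\alpha z)_\nu}{(qt^{m-1}z)_\nu}\,
\frac{\prod_{j=1}^r(1-t^{j-n-1})}{\prod_{i=1}^m(1-zt^{-n}\xi_i)}\,R(z\xi_{>r}).
\end{equation}
Since $m\leq n$, this is regular at $z=1$. If $\nu\notin\N^m$ it vanishes there,
because $1/(q)_k=0$ for $k<0$. This agrees with \eqref{coef}. Next,
\[
\frac{(q\alpha)_\nu}{\prod_{i=1}^m(1-t^{-n}\xi_i)}
=\frac{(\alpha)_\nu}{\prod_{j=1}^m(1-t^{j-n-1})}.
\]
By \eqref{coef}, the claim for $\nu\in\N^m$ is thus equivalent to
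\begin{equation}\label{goal}
\sum_{\nu\in\N^m}(\alpha)_\nu R(\spec\nu_{>r})\,\Es_\nu(x)
=G\prod_{i=1}^p(1-\alpha t^{1-i}).
\end{equation}

First let $r=0$. For weakly decreasing $\nu\in\Z^m$ put
$\check P_\nu(x)=P_\nu(x^{-1})/P_\nu(\spec0)$. This is a linear combination of
the $\check E_\eta$ with $\eta^+=\nu$. Evaluation at $\spec0^{-1}$ shows that
the coefficients add up to $1$. Since $G$ is symmetric, $I(G\check E_\eta)$
depends only on $\eta^+$, and so does $\omega_{\eta0}$. It therefore suffices to
show that $I(G\check P_\nu)=\omega_{\nu0}(1)$ for partitions $\nu$.

Let $g=\prod_i(q\alpha x_i)_\infty/(x_i)_\infty$, so that
$G=g\sum_k(-u\alpha)^ke_k(x)$, where $e_k$ is the $k$th elementary symmetric
polynomial. By \eqref{qbin} and \eqref{coef},
$I(g\check P_\nu)=(q\alpha)_\nu/(qt^{m-1})_\nu$ for all weakly decreasing
$\nu\in\Z^m$. The Pieri rule \cite[\S VI.6]{Mac95} for $e_{m-k}(x^{-1})$,
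multiplied by $x_1\cdots x_m$, reads
\[
e_k(x)\check P_\nu(x)=t^{\binom k2+(1-m)k}\sum_{\abs J=k}
\check P_{\nu-1_J}(x)\prod_{\substack{j\in J\\ i\notin J}}\frac{t\xi_i-\xi_j}{\xi_i-\xi_j}.
\]
Here $1_J$ is the indicator vector of $J$, and the product vanishes unless
$\nu-1_J$ is weakly decreasing. For the remaining $J$,
\[
I(g\check P_{\nu-1_J})=I(g\check P_\nu)\prod_{j\in J}\frac{1-\xi_j}{1-c\xi_j}.
\]
Summing over $J$ gives $I(G\check P_\nu)=I(g\check P_\nu)R(\xi)/\prod_i(1-c\xi_i)$.
This is \eqref{om0} at $z=1$.

Now let $r$ be arbitrary. The left side of \eqref{goal} is
$R(Y_{r+1},\dots,Y_m)h$, where $h=\prod_i(\alpha x_i)_\infty/(x_i)_\infty$.
If $f$ is symmetric in $x_1,\dots,x_i$, then
\begin{equation}\label{Yi}
Y_if=T_i\cdots T_{m-1}\bigl[f(x_1,\dots,x_{i-1},qx_m,x_i,\dots,x_{m-1})\bigr].
\end{equation}
The operator on the right does not involve $x_1,\dots,x_{i-1}$, so $Y_if$ is
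symmetric in those variables. Thus, for $r<i_1<\dots<i_k$, each factor in
$Y_{i_1}\cdots Y_{i_k}h$ acts by \eqref{Yi}. The same formula describes the
action of the operators $Y_{i_1-r},\dots,Y_{i_k-r}$ of the alphabet $x_{>r}$.
Only such squarefree monomials occur in $R$.

The left side of \eqref{goal} is therefore
$\prod_{i\leq r}(\alpha x_i)_\infty/(x_i)_\infty$ times the same expression in
the alphabet $x_{>r}$, with $(r,m,n)$ replaced by $(0,m-r,n-r)$. This
replacement leaves $p$, $\alpha$ and $R$ unchanged, so \eqref{goal} follows from
the case $r=0$.
\end{proof}

\section{An expansion formula}\label{secX}

\subsection{Finite alphabets}
The next theorem drives all our summations. The idea of specializing a Cauchy
identity at two spectral vectors and then using evaluation symmetry comes from
the proof of \cite[Theorem 4.1]{W08}. We use the functional $I$ where that proof
uses complementation of Littlewood--Richardson coefficients.

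\begin{theorem}\label{key}
Let $0\leq r\leq m\leq n$ and $\mu\in\N^n$. For $\la\in\N^m$ the function
$\omega_{\la\mu}(z)$ is regular at $z=1$. Put
\begin{equation}\label{Omega}
\Omega^r_{\la\mu}(u)=(qt^{m-1})_\la\,\omega_{\la\mu}(1)
\end{equation}
and $X=(t^{m-1}x_1,\dots,t^{m-1}x_m,t^m,\dots,t^{n-1})$. Then
\begin{equation}\label{keyeq}
\sum_{\la\in\N^m}\Omega^r_{\la\mu}(u)\,\Es_\la(x)
=G_r(t^{m-n},u;x)\,\frac{\Ps^r_\mu(X)}{\Ps^r_\mu(\rho_n)}.
\end{equation}
For $r=m$ the last ratio equals $E_\mu(X)/E_\mu(\rho_n)$.
\end{theorem}

\begin{proof}
Let $f=S_r\hat E_\mu$. By \eqref{TE} and \eqref{geom},
\[
f=\sum_{\sigma\sim_r\mu}f_\sigma\hat E_\sigma
\qquad\text{with}\qquad \sum_\sigma f_\sigma=f(\spec0^{-1})=1 .
\]
By Lemma~\ref{basis} and homogeneity, the ratio in \eqref{keyeq} is
$\phi(x):=f(t^{1-n}X)$. The last claim of the theorem now follows from \eqref{geom}.

For $x=\spec\eta^{-1}$ with $\eta\in\N^m$, we have
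$t^{1-n}X=\spec{(\eta,0^{n-m})}^{-1}$. As $f$ is $r$-symmetric,
\begin{equation}\label{fphi}
f(\spec\zeta^{-1})=\phi(\spec\eta^{-1})\qquad\text{for }\zeta\sim_r(\eta,0^{n-m}).
\end{equation}

Let $\kappa(z)$ be the double product in \eqref{K} at $x=z\spec0$,
$y=\spec0^{-1}$. For a Laurent polynomial $g$ in $m$ variables, define a power
series in $z$ by
\[
L(g)=\kappa(z)^{-1}\sum_{\eta,\zeta}c_{\eta\zeta}\,z^{\abs\eta}g(\spec\eta^{-1}).
\]
Let $\la\in\Z^m$ and $\sigma\sim_r\mu$. In \eqref{K} put $x=z\spec\la$ and
$y=\spec\sigma^{-1}$, and use \eqref{dual}. This gives
\[
\kappa(z)\,\omega_{\la\mu}(z)=\sum_{\eta,\zeta}c_{\eta\zeta}\,z^{\abs\eta}
\check E_\la(\spec\eta^{-1})\,\hat E_\sigma(\spec\zeta^{-1}).
\]
Multiply by $f_\sigma$, sum over $\sigma$ and use \eqref{fphi}. The result is
\[
\omega_{\la\mu}(z)=L(\phi\check E_\la).
\]
The functional $L$ does not depend on $\mu$, and the case $\mu=0$ says that
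$L(\check E_\nu)=\omega_{\nu0}(z)$ for all $\nu\in\Z^m$.

Now write $\phi\check E_\la=\sum_\nu\gamma_\nu\check E_\nu$, a finite sum with
$\gamma_\nu\in\F$. Then $\omega_{\la\mu}(z)=\sum_\nu\gamma_\nu\,\omega_{\nu0}(z)$
as rational functions. By Lemma~\ref{base}, $\omega_{\la\mu}$ is regular at
$z=1$ and
\[
\omega_{\la\mu}(1)=I\bigl(G_r(t^{m-n},u;x)\,\phi\,\check E_\la\bigr).
\]
By \eqref{coef} this is \eqref{keyeq}.
\end{proof}

For $r>m$ we set $\Omega^r_{\la\mu}=\Omega^m_{\la\mu}$.

\subsection{A free parameter}
We now fix $r$ and replace $t^{m-n}$ by an indeterminate $b$. Let $\la\in\N^m$
and $\mu\in\N^n$, where $m,n\geq r$ and we no longer assume $m\leq n$. Define
\begin{align}\label{Z}
Z_{\la\mu}(b,u)&=t^{-m\abs\mu}(qbt^{n-1})_\la\,(t^m/b)_\mu
\prod_{i=1}^m\prod_{j=1}^n
\frac{(qbt^{j-i-1})_{\la_i^+-\mu_j^+}}{(qbt^{j-i})_{\la_i^+-\mu_j^+}}\\
&\quad\times\prod_{j=1}^r\biggl(\frac{1-bt^{-m}/\bar\mu_j}{1-b\bar\la_j/t\bar\mu_j}
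\prod_{i=j+1}^m\frac{1-b\bar\la_i/\bar\mu_j}{1-b\bar\la_i/t\bar\mu_j}\biggr)\notag\\
&\quad\times\sum_{J}(-u)^{\abs J}t^{\binom{\abs J}2}
\prod_{j\in J}\biggl(\frac{b\bar\la_j-bt^{1-m}}{b\bar\la_j-t^{1-n}}
\prod_{\substack{i=r+1\\ i\notin J}}^m\frac{t\bar\la_i-\bar\la_j}{\bar\la_i-\bar\la_j}
\prod_{k=r+1}^n\frac{b\bar\la_j-\bar\mu_k}{b\bar\la_j-t\bar\mu_k}\biggr),\notag
\end{align}
where $J$ runs over the subsets of $\{r+1,\dots,m\}$. The last line is $1$ if
$u=0$ or $m=r$. The function $Z_{\la\mu}$ depends only on the classes of $\la$
and $\mu$ under $\sim_r$. For $M\geq n$ put
\[
h_M(\mu)=(t^M)_\mu\prod_{j=1}^r\frac{1-t^{-M}/\bar\mu_j}{1-t^{j-M-1}}\neq0 .
\]

\begin{lemma}\label{Zlem}
\textup{(i)} For all sufficiently large $M$,
\[
Z_{\la\mu}(t^{m-M},u)=t^{-m\abs\mu}h_M(\mu)\,\Omega^r_{\la,(\mu,0^{M-n})}(u).
\]
\textup{(ii)} Appending zeros to $\la$ or $\mu$ does not change $Z_{\la\mu}$,
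which is therefore defined for $\la,\mu\in\Part_r$. Moreover
$Z_{0\mu}(b,u)=(1/b)_\mu$.

\noindent\textup{(iii)} $Z_{\mu\mu}(b,0)$ is regular at $b=1$, and its value
there is
\[
Z_\mu:=Z_{\mu\mu}(1,0)=t^{-\abs\mu}h_M(\mu)/\Ps^r_\mu(\rho_M)\qquad(M\geq n).
\]
\end{lemma}

\begin{proof}
(i) In $\omega_{\la,(\mu,0^{M-n})}(z)$ put $b=zt^{m-M}$. For $k>n$ we have
$\mu^+_k=0$ and $\bar\mu_k=t^{1-k}$. The factors involving these entries
telescope. In the double product of \eqref{omega} they give
$(qbt^{n-1})_\la/(qzt^{m-1})_\la$. In $F$ they give
$(b\bar\la_j-t^{1-M})/(b\bar\la_j-t^{1-n})$ for each $j\in J$. For large $M$ no
denominator in \eqref{Z} vanishes at $b=t^{m-M}$. We may therefore put $z=1$
factor by factor, and (i) follows.

(ii) The claim for $\mu$ follows from (i), because $Z_{\la\mu}$ is rational in
$b$. If a zero is appended to $\la$, then $\bar\la_{m+1}=t^{-m}$, and each line
of \eqref{Z} is separately unchanged. Indeed, the double product gains the factor
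$t^{\abs\mu}(t^m/b)_\mu/(t^{m+1}/b)_\mu$. The product over $i$ in the second
line gains $(1-bt^{-m}/\bar\mu_j)/(1-bt^{-m-1}/\bar\mu_j)$. In the third line
the terms with $m+1\in J$ vanish, and in the others the product over $i$ gains
$(\bar\la_j-t^{1-m})/(\bar\la_j-t^{-m})$. In each case this compensates for the
explicit dependence on $m$.

For $\la=0$, take $m=0$ in the first line, $m=j$ in the $j$th factor of the
second, and $m=r$ in the third. This gives $(1/b)_\mu$.

(iii) By (ii) we may take $m=n=M$. Comparing \eqref{Z} and \eqref{omega} at
$u=0$ and $b=z$ shows regularity, and gives
$Z_\mu=t^{-M\abs\mu}h_M(\mu)\,\Omega^r_{\mu\mu}(0)$. The terms of degree
$\abs\mu$ in \eqref{keyeq} show that
$\Omega^r_{\mu\mu}(0)=t^{(M-1)\abs\mu}/\Ps^r_\mu(\rho_M)$.
\end{proof}

Let $\epsilon_b$ be the homomorphism on $\Lambda^r$ that fixes $x_1,\dots,x_r$
and sends
\[
p_k\mapsto p_k+t^k\,\frac{1-b^{-k}}{1-t^k}.
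\]
For $b=t^{-d}$ it adjoins the letters $t,t^2,\dots,t^d$ to $x_{>r}$.

\begin{theorem}\label{vertex}
For $\mu\in\Part_r$ and $x=(x_1,x_2,\dots)$,
\[
G_r(b,u;x)\,\epsilon_b\bigl(\Ps^r_\mu(x)\bigr)
=\sum_{\la\in\Part_r}\frac{Z_{\la\mu}(b,u)}{Z_\mu}\,\Ps^r_\la(x).
\]
In particular, $Z_{\la\mu}(b,u)$ is a Laurent polynomial in $b$.
\end{theorem}

For $r=0$ and $u=0$ this is the skew Macdonald identity of \cite{W10}, or
equivalently the vertex operator formula of \cite{CNO}.

\begin{proof}
Fix $\la$, choose $m\geq r$ with $\la\in\N^m$, and set $x_i=0$ for $i>m$.
The coefficient of $\Ps^r_\la$ on the left is a Laurent polynomial in $b$.
At $b=t^{m-M}$ the left side is $t^{(1-m)\abs\mu}G_r(b,u;x)\Ps^r_\mu(X)$, with
$X$ as in Theorem~\ref{key} for $n=M$. By that theorem the coefficient equals
\[
t^{(1-m)\abs\mu}\,\Ps^r_\mu(\rho_M)\,\Omega^r_{\la\mu}(u),
\]
with $\mu$ regarded as an element of $\N^M$. By Lemma~\ref{Zlem} this is
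$Z_{\la\mu}(t^{m-M},u)/Z_\mu$ for all large $M$. The two rational functions of
$b$ agree at infinitely many points, so they are equal.
\end{proof}

We shall also need a Cauchy identity for the $\Ps^r_\mu$. In a different
normalization, such an identity is due to Concha and Lapointe \cite{CL}.
We derive the form we need, because its coefficients must be identified with
$Z_\mu$. Let
\begin{gather*}
\Pi_r(x,y)=\prod_{i,j\geq1}\frac{(qx_iy_j)_\infty}{(qx_iy_j/t)_\infty}
\prod_{i=1}^r\biggl(\frac1{1-x_iy_i/t}\prod_{j>i}\frac{1-x_iy_j}{1-x_iy_j/t}\biggr),\\
H(b;y)=\prod_{j\geq1}\frac{(qy_j/b)_\infty}{(qy_j)_\infty}.
\end{gather*}
The logarithm of $\Pi_r$ is linear in the power sums $p_k$ of $x_{>r}$, and the
coefficient of $p_k$ is $\frac{q^k(t^{-k}-1)}{k(1-q^k)}\sum_jy_j^k$. Hence, with
$\epsilon_b$ acting on $x$,
\begin{equation}\label{epsPi}
\epsilon_b\bigl(\Pi_r(wx,y)\bigr)=H(b;wy)\,\Pi_r(wx,y).
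\end{equation}

\begin{lemma}\label{Cauchy}
We have $\Pi_r(x,y)=\sum_{\mu\in\Part_r}Z_\mu\,\Ps^r_\mu(x)\tilde\Ps^r_\mu(y)$.
\end{lemma}

\begin{proof}
Take $m=n$ and $u=0$ in Lemma~\ref{kernel}, and interchange $x$ and $y$. This
shows that, in $n+n$ variables, $\Pi_r$ contains $E_\zeta(x)E^*_\eta(y)$ only
for $\zeta\sim_r\eta$. It is also $r$-symmetric in each alphabet.
By Lemma~\ref{basis} and stability,
$\Pi_r=\sum_\mu c_\mu\Ps^r_\mu(x)\tilde\Ps^r_\mu(y)$ for some scalars $c_\mu$.

Apply $\epsilon_b$ and then put $x=0$. By \eqref{epsPi}, Theorem~\ref{vertex}
and Lemma~\ref{Zlem}(ii),
\[
H(b;y)=\sum_\mu\frac{c_\mu}{Z_\mu}\,(1/b)_\mu\,\tilde\Ps^r_\mu(y).
\]
Comparison with the second identity in \eqref{qbin} gives $c_\mu=Z_\mu$.
\end{proof}

\section{$\gsl_{N+1}$ basic hypergeometric series}\label{secS}

Fix integers $0\leq k_1\leq\dots\leq k_N$ and $r_1\geq\dots\geq r_{N-1}\geq0$,
and parameters $u_1,\dots,u_{N-1}$.

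\begin{definition}
Let $f=\sum_{\mu\in\N^{k_N}}f_\mu\Es_\mu$ be a power series, and let $x^{(s)}$
be an alphabet of cardinality $k_s$. We define
\[
\Phi_f\bigl(x^{(1)},\dots,x^{(N)}\bigr)
=\sum_{\la^{(1)}\in\N^{k_1},\dots,\la^{(N)}\in\N^{k_N}}
f_{\la^{(N)}}\prod_{s=1}^N\Es_{\la^{(s)}}\bigl(x^{(s)}\bigr)
\prod_{s=1}^{N-1}\Omega^{r_s}_{\la^{(s)}\la^{(s+1)}}(u_s).
\]
\end{definition}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The hypergeometric series proper are those for which $f_\mu$ is a ratio of
products of factorials $(a_i)_\mu$.
\item If all $r_s$ are zero and $f$ is symmetric, then \eqref{PE} turns $\Phi_f$
into a sum over partitions with symmetric Macdonald polynomials. For $N=2$, and
up to a prefactor, the Type I series of \cite{W08} have $u_1=1$. The Type II
series have $u_1=t^{k_2-k_1+1}$ and $x^{(1)}$ replaced by $x^{(1)}/q$.
\item If $r_s\geq k_s$ or $u_s=0$, the coefficient on the $s$th edge is a single product.
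\end{enumerate}

\begin{proposition}\label{reduce}
Let $f$ be $r_{N-1}$-symmetric. \textup{(}No condition is needed if $N=1$ or
$r_{N-1}\geq k_{N-1}$.\textup{)} Then, with $X^{(s)}$ as in \eqref{X},
\[
\Phi_f(x,z_2\rho_{k_2},\dots,z_N\rho_{k_N})
=f\bigl(X^{(N)}\bigr)\prod_{s=1}^{N-1}G_{r_s}\bigl(t^{k_s-k_{s+1}},u_s;X^{(s)}\bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Write
$(m,n,r,u)=(k_{N-1},k_N,r_{N-1},u_{N-1})$. Summing over $\la^{(N)}$ first turns
the series into a series $\Phi_{f'}$ with $N-1$ vertices, where
\[
f'(x)=\sum_{\la\in\N^m}\sum_{\mu\in\N^n}
f_\mu\,\Es_\mu(z_N\rho_n)\,\Omega^r_{\la\mu}(u)\,\Es_\la(x).
\]
Theorem~\ref{key} evaluates the sum over $\la$. If $r\geq m$, the term indexed
by $\mu$ becomes $G_r(t^{m-n},u;x)f_\mu\Es_\mu(z_NX)$. If $r<m$, then $f_\mu$ is
constant on each class of $\sim_r$ by Lemma~\ref{basis}, and the terms in the
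class of $\mu$ add up to $G_r(t^{m-n},u;x)f_\mu\Ps^r_\mu(z_NX)$. In both cases
\[
f'(x)=G_r(t^{m-n},u;x)\,f(z_NX).
\]
This series is $r_{N-1}$-symmetric, and hence $r_{N-2}$-symmetric if $N>2$.
So the induction hypothesis applies to it.
\end{proof}

Taking $f_\mu=(a)_\mu$ and using \eqref{qbin} gives our first main result.

\begin{theorem}[First $\gsl_{N+1}$ $q$-binomial theorem]\label{first}
Let $N\geq1$, $0\leq k_1\leq\dots\leq k_N$ and $r_1\geq\dots\geq r_{N-1}\geq0$.
With $\Omega^r_{\la\mu}(u)$ defined by \eqref{Wr}, \eqref{omega} and
\eqref{Omega}, identity \eqref{main} holds for all $a,u_1,\dots,u_{N-1}$.
\end{theorem}

If all $r_s\geq k_s$, we may instead take $f_\mu=t^{-n(\mu)}d_\mu E^*_\mu(y)$.
Then $f$ is the product in \eqref{MN}, and Proposition~\ref{reduce} becomes an
$\gsl_{N+1}$ version of the Mimachi--Noumi identity.

We next show that the specialization in \eqref{W} cannot be relaxed.

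\begin{proposition}\label{converse}
Let $2\leq m\leq n$, let $\K\supseteq\F$ be a field, and let $u\in\K$ and
$y\in\K^n$. Let $a$ and $z$ be indeterminates. Then the sum over partitions
\[
\sum_{\la,\mu}(a)_\mu\,\Ps_\la(x)\Ps_\mu(zy)\,\Omega^0_{\la\mu}(u)
\]
has the form $g_1(x_1)\cdots g_m(x_m)$ with $g_i\in\K(a)[[z,x_i]]$ if and only
if $y$ is a rearrangement of a multiple of $\rho_n$.
\end{proposition}

\begin{proof}
Sufficiency is contained in Theorem~\ref{first}. For necessity, note that by
Theorem~\ref{key} the sum equals $G_0(t^{m-n},u;x)\Psi(x)$, where
\[
\Psi(x)=\sum_\mu(a)_\mu\Ps_\mu(zy)\frac{P_\mu(X)}{P_\mu(\rho_n)}.
\]
If the sum is a product, then so is the symmetric series $\Psi$. Hence
\begin{equation}\label{fact}
\Psi(x)\Psi(0)^{m-1}=\prod_{i=1}^m\Psi(x_i,0,\dots,0).
\end{equation}
The coefficients in \eqref{fact} are polynomials in $a$, so we may put $a=1/q$.
By \eqref{KM}, $(1/q)_\mu\Ps_\mu$ equals $(-1/q)^ke_k$ for $\mu=(1^k)$ and
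vanishes otherwise. Put $w=-z/q$, $\delta_k=e_k(y)/e_k(\rho_n)$ and
$c_i=e_i(t^m,\dots,t^{n-1})$. Then
\[
\Psi(x)=\sum_{j=0}^mA_j\,e_j(wt^{m-1}x),\qquad
A_j=\sum_{i=0}^{n-m}c_i\,\delta_{i+j}\,w^i,
\]
and \eqref{fact} implies $A_0A_j=A_1A_{j-1}$ for $2\leq j\leq m$.

Suppose that $2\leq k\leq n$ and that $\delta_l=\delta_1^l$ for all $l<k$. Write
$k=i+j$ with $2\leq j\leq m$ and $0\leq i\leq n-m$. The coefficient of $w^i$ in
$A_0A_j-A_1A_{j-1}$ is then $c_i(\delta_k-\delta_1^k)$, and $c_i\neq0$.
By induction, $e_k(y)=e_k(\delta_1\rho_n)$ for all $k$.
\end{proof}

We turn to the series with free parameters. Fix $r\geq0$, and attach parameters
$b_s$ and $u_s$ to the $s$th edge. For $s\leq s'$ put $z_{s,s'}=z_{s+1}\cdots z_{s'}$,
with $z_{s,s}=1$. For $s<s'$ and $w=z_{s,s'}$ put
\[
C_{s,s'}=\frac{(qb_{s'}w;q,t)_\infty\,(tw/b_s;q,t)_\infty}
{(tw;q,t)_\infty\,(qb_{s'}w/b_s;q,t)_\infty}\cdot
\frac{(u_{s'}b_{s'}w;t)_\infty}{(u_{s'}b_{s'}w/b_s;t)_\infty}.
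\]

\begin{theorem}[Second $\gsl_{N+1}$ $q$-binomial theorem]\label{second}
For $N\geq2$ and arbitrary alphabets $x$ and $y$,
\begin{multline*}
\sum_{\la^{(1)},\dots,\la^{(N)}\in\Part_r}
\Ps^r_{\la^{(1)}}(x)\,\tilde\Ps^r_{\la^{(N)}}(y)
\prod_{s=2}^{N-1}\frac{z_s^{\abs{\la^{(s)}}}}{Z_{\la^{(s)}}}
\prod_{s=1}^{N-1}Z_{\la^{(s)}\la^{(s+1)}}(b_s,u_s)\\
=\Pi_r(z_{1,N-1}x,y)
\prod_{s=1}^{N-1}G_r(b_s,u_s;z_{1,s}x)\,H(b_s;z_{s,N-1}y)
\prod_{1\leq s<s'\leq N-1}C_{s,s'}.
\end{multline*}
\end{theorem}

For $N=2$, setting $x_i=0$ for $i>m$ and $y_j=0$ for $j>n$ gives \eqref{free}.
If moreover $r=0$ and $u_1=0$, this is \cite[Theorem 1.2]{W10}. For general $N$
the case $r=0$, $u_s=0$ follows from \cite{CNO}; see also \cite[Theorem 3.4]{ARW}.

\begin{proof}
Put
\[
\alpha_k^{(s)}=\frac1k\biggl(\frac{1-(qb_s/t)^k}{1-q^k}-(u_sb_s/t)^k\biggr),\qquad
\beta_k^{(s)}=t^k\,\frac{1-b_s^{-k}}{1-t^k}.
\]
Then $G_r(b_s,u_s;x)$ is $\exp(\sum_k\alpha^{(s)}_kp_k)$ times a series in
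$x_1,\dots,x_r$ with constant term $1$, and $\epsilon_{b_s}$ adds $\beta_k^{(s)}$
to $p_k$. By definition,
\begin{equation}\label{C}
C_{s,s'}=\exp\Bigl(\sum_{k\geq1}z_{s,s'}^k\,\beta_k^{(s)}\alpha_k^{(s')}\Bigr).
\end{equation}
Thus $\epsilon_{b_s}$ multiplies $G_r(b_{s'},u_{s'};z_{s,s'}x)$ by $C_{s,s'}$.

Let $\Gamma_sf=G_r(b_s,u_s;x)\epsilon_{b_s}(f)$ and $(D_sf)(x)=f(z_sx)$. Consider
\[
\Gamma_1D_2\Gamma_2\cdots D_{N-1}\Gamma_{N-1}\,\Pi_r(x,y).
\]
Expanding by Lemma~\ref{Cauchy} and Theorem~\ref{vertex} gives the left side of
the theorem. Applying the operators one at a time from the right, and using
\eqref{epsPi} and \eqref{C}, gives the right side.
\end{proof}

Finally we close the chain into a cycle. As in \cite{CNO}, this amounts to
taking a trace. In the next theorem the indices of $\la^{(s)}$, $z_s$, $b_s$ and
$u_s$ are read modulo $N$.

\begin{theorem}[Affine $q$-binomial theorem]\label{affine}
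For $N\geq1$ and $Q=z_1\cdots z_N$,
\[
\sum_{\la^{(1)},\dots,\la^{(N)}\in\Part_r}\
\prod_{s=1}^Nz_s^{\abs{\la^{(s)}}}
\frac{Z_{\la^{(s)}\la^{(s+1)}}(b_s,u_s)}{Z_{\la^{(s)}}}
=\frac1{(1-Q)^r}\prod_{k\geq1}\frac1{1-Q^k}
\prod_{s=1}^N\prod_{s'=s+1}^\infty C_{s,s'}.
\]
\end{theorem}

For $N=1$, $r=0$ and $u_1=0$ this is the $q,t$-Nekrasov--Okounkov formula
\cite{CNO,RW}.

\begin{proof}
By Theorem~\ref{vertex}, the left side is the trace of
$A=D_1\Gamma_1\cdots D_N\Gamma_N$ on $\Lambda^r$. This trace is a well-defined
power series, since the diagonal block of degree $j$ is finite and divisible by
$z_1^j$. We compute it in the basis of monomials in $x_1,\dots,x_r,p_1,p_2,\dots$.

Put $\alpha_k=\sum_{s=1}^Nz_{0,s}^k\alpha_k^{(s)}$ and
$\beta_k=\sum_{s=1}^Nz_{s,N}^k\beta_k^{(s)}$. As in the previous proof, $A$
substitutes $x_i\mapsto Qx_i$ for $i\leq r$ and $p_k\mapsto Q^kp_k+\beta_k$, and
then multiplies by
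\[
g(x_1,\dots,x_r)\exp\Bigl(\sum_k\alpha_kp_k\Bigr)\prod_{1\leq s<s'\leq N}C_{s,s'},
\]
where $g$ has constant term $1$. Each $x_i$ therefore contributes a factor
$1/(1-Q)$ to the trace. Each $p_k$ contributes
\[
\sum_{j\geq0}[p^j]\,e^{\alpha_kp}(Q^kp+\beta_k)^j
=\sum_{j\geq l\geq0}\binom jl\frac{(\alpha_k\beta_k)^l}{l!}\,Q^{k(j-l)}
=\frac1{1-Q^k}\exp\Bigl(\frac{\alpha_k\beta_k}{1-Q^k}\Bigr).
\]
Now $z_{s,N}\,Q^l\,z_{0,s'}=z_{s,s'+(l+1)N}$ for $l\geq0$. By \eqref{C}, the
product of these exponentials over $k$ is therefore
$\prod_{s=1}^N\prod_{s'>N}C_{s,s'}$.
\end{proof}

\end{document}
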